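\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hL}{\mathrm{hL}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Mbb}{\mathbb{M}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Compact S-spaces above $\aleph_1$]{Must There Be Compact S-Spaces Above $\aleph_1$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

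\begin{abstract}
We study the gap between the spread and the hereditary Lindel\"of degree of
a compact space when both are uncountable.
Relative to infinitely many inaccessible cardinals, it is consistent that for
every $n\geq 1$, every compact space of spread at most $\aleph_n$ has
hereditary Lindel\"of degree at most $\aleph_n$.
Thus Szentmikl\'ossy's theorem on compact S-spaces can hold at all of these
cardinals at once, although its version for regular spaces fails at each of
them in $\ZFC$.
In the same model, a compact space of density at most $\aleph_n$ and tightness
greater than $\aleph_n$ maps onto $[0,1]^{\omega_{n+1}}$.
For $n=1$ one inaccessible cardinal suffices. If that cardinal is weakly
compact, then spread, hereditary density and hereditary Lindel\"of degree all
agree on compact spaces of spread $\aleph_1$.
The proofs rest on a dichotomy for real valued functions in Mitchell's model.
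\end{abstract}

\maketitle

\section{Introduction}

Our subject is the relation between the spread $s(K)$, the hereditary
Lindel\"of degree $\hL(K)$ and the hereditary density $\hd(K)$ of a compact
Hausdorff space $K$. The spread never exceeds the other two.
A regular space $X$ is a \emph{$\kappa$-S-space} if $\hd(X)\leq\kappa<\hL(X)$,
and a \emph{$\kappa$-L-space} if $\hL(X)\leq\kappa<\hd(X)$.
For $\kappa=\aleph_0$, compact examples of both kinds are consistent.
A compact Souslin line is an L-space, and $\mathfrak b=\aleph_1$ gives a
compact S-space \cite{PPT}. Juh\'asz and Szentmikl\'ossy showed that extra
hypotheses are needed for these examples.

\begin{thm}\label{JSz}\cite{Juhasz70,Szentmiklossy}
Under $\MA_{\aleph_1}$, every compact space of countable spread is
hereditarily separable and hereditarily Lindel\"of.
\end{thm}

Whether $\ZFC$ provides a compact space with $s(K)<\hL(K)$ at some larger
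cardinal is an old problem; see \cite{Monk} for its Boolean algebraic form.
The cardinals $\aleph_n$ are the first candidates, and there is good reason to
look for an example there. Shelah's strong colorings \cite{Shelah} yield, in
$\ZFC$, zero-dimensional $\aleph_n$-S-spaces and $\aleph_n$-L-spaces for every
$n\geq1$. They also refute the productivity of the $\aleph_{n+1}$-chain
condition, whose analogue for $n=0$ is a basic consequence of
$\MA_{\aleph_1}$. Can such a coloring be turned into a compact example?
Our main result says that it cannot.

\begin{thm}\label{main}
Assume there are infinitely many inaccessible cardinals. Then there is a
forcing extension in which, for all $1\leq n<\omega$, every compact space $K$
with $s(K)\leq\aleph_n$ satisfies $\hL(K)\leq\aleph_n$.
In particular, this extension has no compact $\aleph_n$-S-spaces.
For the cases $1\leq n\leq k$, it suffices to have $k$ inaccessible cardinals.
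\end{thm}

To our knowledge, no result of this kind was known for any uncountable value
of the spread. The case $n=1$ of the conclusion fails in the model of Brech and
Koszmider \cite{BK}, which has a hereditarily separable compact space with
$\hL(K)=\aleph_2$. So that case is independent of $\ZFC$, relative to an
inaccessible cardinal.
Stone duality gives the following form of Theorem \ref{main}.

\begin{cor}
In the model of Theorem \ref{main}, let $n\geq 1$ and let $B$ be a Boolean
algebra with an ideal that is not generated by $\aleph_n$ elements. Then $B$
has a subset of size $\aleph_{n+1}$ in which no element lies below the join of
finitely many others.
\end{cor}

The method also applies to tightness, and to both halves of Theorem \ref{JSz}
together.

\begin{thm}\label{tight}
In the model of Theorem \ref{main}, if $n\geq1$ and $K$ is a compact space of
density at most $\aleph_n$ and tightness greater than $\aleph_n$, then $K$
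maps continuously onto $[0,1]^{\omega_{n+1}}$.
\end{thm}

\begin{thm}\label{both}
Assume there is a weakly compact cardinal. Then there is a forcing extension in
which every compact space $K$ with $s(K)\leq\aleph_1$ satisfies both
$\hL(K)\leq\aleph_1$ and $\hd(K)\leq\aleph_1$.
\end{thm}

We use a version of Mitchell's forcing \cite{Mitchell}, analyzed through a
product as in Abraham's work \cite{Abraham}. Baumgartner and Shelah \cite{BS}
used Mitchell's model to rule out thin-thick superatomic Boolean algebras.
Closest to our argument is the work of Juh\'asz, Soukup and Szentmikl\'ossy
\cite{JSS}, who developed Kunen's analysis of Cohen extensions into symmetry
principles for long sequences of subsets of $\omega$. Those principles apply
to separable spaces. For spaces of density $\aleph_n$ we need a principle about
functions on $\omega_n$, and these are not all added by Cohen reals.
The new ingredient is Lemma \ref{dichotomy}. It says that a function is either
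added by few Cohen coordinates, or has infinitely many values which Cohen
coordinates control separately. It leads to Theorem \ref{sequence}, by which
every long sequence of functions has a long subsequence that is symmetric or
independent.

We do not settle the problem for all cardinals. The next case is the following.

\begin{question}
Does $\ZFC$ prove that there is a compact space $K$ with
$s(K)=\aleph_\omega<\hL(K)$?
\end{question}

\section{Preliminaries}

All spaces are Hausdorff. A sequence $\Seq{x_\xi:\xi<\lambda}$ is
\emph{right separated} if no $x_\xi$ is in the closure of
$\{x_\eta:\eta>\xi\}$, and \emph{left separated} if no $x_\xi$ is in the
closure of $\{x_\eta:\eta<\xi\}$. It is \emph{free} if for every $\xi$ the sets
$\{x_\eta:\eta<\xi\}$ and $\{x_\eta:\eta\geq\xi\}$ have disjoint closures.
A sequence which is both right and left separated is discrete.

\begin{fact}\cite{Juhasz80}\label{top}
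Let $\kappa$ be an infinite cardinal and $K$ a compact space.
\begin{enumerate}
\item $\hL(K)>\kappa$ iff $K$ has a right separated sequence of length
$\kappa^+$, and $\hd(K)>\kappa$ iff $K$ has a left separated sequence of length
$\kappa^+$.
\item \textup{(Arhangel'skii)} The tightness of $K$ is greater than $\kappa$
iff $K$ has a free sequence of length $\kappa^+$. In particular, the tightness
of $K$ is at most $s(K)$.
\end{enumerate}
\end{fact}

The next notion comes from Rosenthal's work \cite{Rosenthal}.

\begin{defn}
A family $\Seq{t_\xi:\xi\in\Gamma}$ of functions into $[0,1]$ is
\emph{independent} if there are $a<b$ with the following property. For all
disjoint finite $F_0,F_1\subset\Gamma$ there is $i$ such that $t_\xi(i)<a$ for
$\xi\in F_0$ and $t_\xi(i)>b$ for $\xi\in F_1$.
\end{defn}

\begin{lem}\label{compact}
Let $K$ be compact, $\Gamma$ infinite, and $u_\xi:K\to[0,1]$ continuous for
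$\xi\in\Gamma$.
\begin{enumerate}
\item Suppose $a<b$, and for all $\xi\in\Gamma$ and finite
$F\subset\Gamma\setminus\{\xi\}$ there is $z\in K$ with $u_\xi(z)>b$ and
$u_\eta(z)<a$ for $\eta\in F$. Then $K$ has a discrete subspace of size
$|\Gamma|$.
\item If the family is independent, then $K$ maps continuously onto
$[0,1]^\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), compactness gives $z_\xi$ with $u_\xi(z_\xi)\geq b$ and
$u_\eta(z_\xi)\leq a$ for all $\eta\neq\xi$. The open set $\{u_\xi>a\}$
contains $z_\xi$ and no other $z_\eta$.
For (2), compactness shows that the closed set
$\bigcap_{\xi}(\{u_\xi\leq a\}\cup\{u_\xi\geq b\})$ maps onto $2^\Gamma$, and
hence onto $[0,1]^\Gamma$. By Tietze's theorem the latter map extends to $K$.
\end{proof}

We turn to the forcing. In the ground model $V$, fix $2\leq N\leq\omega$ and an
increasing sequence $\Seq{\lambda_n:n<N}$ such that $\lambda_0=\omega_1$ and
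$\lambda_n$ is inaccessible for $n\geq1$. Let $\Lambda=\sup_{n<N}\lambda_n$.
Let $A$ be the set of successor cardinals strictly between $\omega_1$ and
$\Lambda$. For $\beta\in A$, let $\kappa_\beta$ be the largest $\lambda_n$
below $\beta$. By a \emph{cut point} we mean an uncountable limit cardinal of
$V$ which is less than $\Lambda$. If $\alpha$ is a cut point, then every
element of $A\setminus\alpha$ is above $\alpha+\omega$.

For a set $I$ of ordinals, $\Cbb_I$ is the Cohen poset of finite partial
functions from $I$ to $2$. For $\beta\in A$, let $P_\beta$ be the set of
$\Cbb_\beta$-names in $H(\beta^+)$ which are forced to be binary sequences of
length less than $\kappa_\beta$. Every name for such a sequence is equivalent
to one in $P_\beta$, and we identify equivalent names.

\begin{defn}
$Q$ is the set of all $q\in\prod_{\beta\in A}P_\beta$ whose support meets each
interval $(\lambda_n,\lambda_{n+1})$ in fewer than $\lambda_n$ points. Here the
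support is the set of $\beta$ for which $q(\beta)$ is not the name of the empty
sequence. The poset $\Mbb$ is $\Cbb_\Lambda\times Q$, where
$(p',q')\leq(p,q)$ if $p'\supset p$ and
\[
p'\rest\beta\Vdash q'(\beta)\supset q(\beta)\qquad\text{for all }\beta\in A.
\]
For a cut point $\alpha$, $\Mbb_\alpha$ consists of the conditions $(p,q)$ such
that $\dom(p)$ and the support of $q$ are contained in $\alpha$.
\end{defn}

Throughout, $G\subset\Mbb$ is $V$-generic and $G_\alpha=G\cap\Mbb_\alpha$.
We write $C$ for the induced filter on $\Cbb_\Lambda$, and
$C_I=C\cap\Cbb_I$.

Given $p\in\Cbb_\Lambda$ and $q^0,q^1\in Q$, define the \emph{mixture}
$[p;q^1,q^0]\in Q$ as follows. Its value at $\beta$ names $q^1(\beta)$ if
$p\rest\beta$ is in the generic filter, and $q^0(\beta)$ otherwise.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $\alpha$ is a cut point, then every countable sequence of elements of
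$V$ which is in $V[G_\alpha]$ is in $V[C_\alpha]$.
\item Each $\lambda_n$ is regular in $V[G]$. Every set of ordinals of size less
than $\lambda_n$ in $V[G]$ is contained in a set of size less than $\lambda_n$
in $V$.
\item $\lambda_n=\aleph_{n+1}$ in $V[G]$.
\end{enumerate}
\end{lem}

\begin{proof}
Order $Q$ by letting $q'$ extend $q$ if $(\emptyset,q')\leq(\emptyset,q)$.
If $(p',q')\leq(p,q)$ in $\Mbb$, then $q''=[p';q',q]$ extends $q$, and
$(p',q'')$ is equivalent to $(p',q')$. So the identity is a projection from the
product forcing $\Cbb_\Lambda\times Q$ onto $\Mbb$. The same holds below
$\alpha$.

We use Easton's lemma \cite[Chapter 15]{Jech}: if $\mu$ is regular and
uncountable, a ${<}\mu$-closed poset adds no sequences of ordinals of length
less than $\mu$ over an extension by a $\mu$-cc poset. Since $\Cbb_\alpha$ is
ccc and the part of $Q$ below $\alpha$ is countably closed, (1) follows.

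For (2), factor $Q$ into its parts $Q^-$ below $\lambda_n$ and $Q^+$ above
$\lambda_n$. Then $Q^+$ is ${<}\lambda_n$-closed. The poset
$\Cbb_\Lambda\times Q^-$ is $\lambda_n$-cc. This is clear for $n=0$. For
$n\geq1$ it follows from the $\Delta$-system lemma, because supports have size
less than $\lambda_{n-1}$, each coordinate has fewer than $\lambda_n$ values,
and $\lambda_n$ is inaccessible. Easton's lemma now gives (2).

For each $\beta\in A$, the filter $G$ adds a Cohen subset of $\kappa_\beta$ to
$V[C_\beta]$. This collapses $(2^{\aleph_0})^{V[C_\beta]}\geq\beta$ to
$\kappa_\beta$. Together with (2), this proves (3).
\end{proof}

\section{Tails of $\Mbb$}

We will study a function in $V[G]$ from the point of view of an intermediate
model. This section describes the forcing which leads from that model to
$V[G]$. Fix a cut point $\alpha$ and let $W=V[G_\alpha]$.

In $W$, let $\Tbb$ consist of the pairs $(p,q)\in\Mbb$ such that $\dom(p)$ and
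the support of $q$ are disjoint from $\alpha$. Put $(p',q')\leq(p,q)$ in $\Tbb$
if $p'\supset p$ and for every $\beta\in A\setminus\alpha$ there is
$r\in C_\alpha$ such that
\[
r\cup(p'\rest\beta)\Vdash q'(\beta)\supset q(\beta).
\]
The underlying set of $\Tbb$ is in $V$. A condition $(r_0,q_0)\in\Mbb_\alpha$
forces the existence of such an $r$ iff $r_0\cup(p'\rest\beta)$ already forces
the inclusion. So cutting conditions at $\alpha$ is an isomorphism from $\Mbb$
onto a dense subset of $\Mbb_\alpha*\dot{\Tbb}$.

Hence $V[G]=W[H]$ for a $W$-generic $H\subset\Tbb$. The first coordinates of
$H$ form $C_{[\alpha,\Lambda)}$, which is Cohen generic over $W$. Note that if
$(p,q)\in H$ and $r\in C_{[\alpha,\Lambda)}$, then $(p\cup r,q)\in H$.
We write $q'\leq^*q$ if $(\emptyset,q')\leq(\emptyset,q)$ in $\Tbb$.

\begin{lem}\label{tail}
The following hold in $W$.
\begin{enumerate}
\item Every $\leq^*$-decreasing $\omega$-sequence has a $\leq^*$-lower bound.
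\item If $(p',q')\leq(p,q)$, there is $q''\leq^*q$ such that $(p',q'')$ is
equivalent to $(p',q')$.
\item If $q^0,q^1\leq^*q$ and $\eta\in[\alpha,\alpha+\omega)$, there is
$q'\leq^*q$ such that $(\{(\eta,e)\},q')\leq(\emptyset,q^e)$ for $e=0,1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (2) take $q''=[p';q',q]$. For (3) take $q'=[\{(\eta,1)\};q^1,q^0]$, which
works because $\eta$ is below every element of $A\setminus\alpha$.

For (1), the given sequence is in $V[C_\alpha]$ by Lemma \ref{basic}(1).
Let $\tau$ be a $\Cbb_\alpha$-name for it, and let $r\in C_\alpha$ force that
$\tau$ is $\leq^*$-decreasing. By the ccc, the terms of $\tau$ have only
countably many possible values below $r$. The union $D$ of their supports is in
$V$ and is an allowed support, since every $\lambda_n$ is regular and
uncountable. For $\beta\in D$, let $q(\beta)$ name the union of the
interpretations of $\tau(k)(\beta)$, $k<\omega$, if $r$ is in the generic
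filter, and the empty sequence otherwise. This is a $\Cbb_\beta$-name because
$\beta>\alpha$. Let $q$ be trivial off $D$. Then $q$ is a lower bound.
\end{proof}

\section{Using Cohen Coordinates as Switches}

Here we prove the dichotomy for a single function. We then show that many
instances of its second alternative produce an independent family.

\begin{defn}
Let $\alpha$ be a cut point and let $Y\subset[\alpha+\omega,\Lambda)$ be in
$V$. Let $t\in V[G]$ be a function from a set in $V$ into $[0,1]$.
An \emph{$(\alpha,Y)$-switch} for $t$ consists of rationals $a<b$ and a
sequence $\Seq{(i_k,r^0_k,r^1_k):k<\omega}\in V[C_\alpha]$ such that:
\begin{itemize}
\item $i_k\in\dom(t)$ and $r^0_k,r^1_k\in\Cbb_{[\alpha,\Lambda)}$,
\item the sets $\dom(r^0_k)\cup\dom(r^1_k)$, $k<\omega$, are pairwise disjoint,
\item $r^0_k\rest Y=r^1_k\rest Y$,
\item if $r^0_k\in C$ then $t(i_k)<a$, and if $r^1_k\in C$ then $t(i_k)>b$.
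\end{itemize}
The \emph{support} of the switch is the countable set
$\bigcup_{k,e}\dom(r^e_k)$.
\end{defn}

The use of mixtures in the next proof goes back to Mitchell's proof
\cite{Mitchell} that the tail of his forcing adds no new branches to trees.

\begin{lem}\label{dichotomy}
Let $\alpha$, $Y$ and $t$ be as above. Then $t$ has an $(\alpha,Y)$-switch, or
there is a countable $S\subset[\alpha,\Lambda)$ in $V$ such that
$t\in V[G_\alpha][C_{Y\cup S}]$.
\end{lem}

\begin{proof}
Work in $W=V[G_\alpha]$. Let $\dot t$ be a $\Tbb$-name for $t$ which is forced
to be a function from $\dom(t)$ into $[0,1]$. Fix $(\bar p,\bar q)\in\Tbb$.
It suffices to find an extension which forces one of the alternatives.

Let $a<b$ be rational, $(p,q)\in\Tbb$ and $\dom(p)\subset S\subset[\alpha,\Lambda)$.
Say that $(p,q)$ \emph{$(a,b)$-splits outside $S$} if there are $i$ and
conditions $(p^0,q^0)$, $(p^1,q^1)$ such that:
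\begin{itemize}
\item $q^0,q^1\leq^*q$,
\item $p^0\rest S=p^1\rest S=p$ and $p^0\rest Y=p^1\rest Y$,
\item $(p^0,q^0)\Vdash\dot t(i)<a$ and $(p^1,q^1)\Vdash\dot t(i)>b$.
\end{itemize}
Failure to split persists when $S$ is enlarged and when $q$ is
$\leq^*$-extended.

\smallskip
\emph{Case 1: there are $a<b$, $p\supset\bar p$ and $q_0\leq^*\bar q$ such that
$(p,q)$ $(a,b)$-splits outside $S$ for all $q\leq^*q_0$ and all finite
$S\supset\dom(p)$.}

Let $S_0=\dom(p)$. Given $q_k\leq^*q_0$ and a finite $S_k\supset S_0$, let $i_k$
and $(p^e_k,q^e_k)$, $e=0,1$, witness that $(p,q_k)$ splits outside $S_k$.
Choose $\eta_k\in[\alpha,\alpha+\omega)$ outside
$S_k\cup\dom(p^0_k)\cup\dom(p^1_k)$, and put
\[
r^e_k=(p^e_k\setminus p)\cup\{(\eta_k,e)\},\qquad
S_{k+1}=S_k\cup\dom(r^0_k)\cup\dom(r^1_k).
\]
By Lemma \ref{tail}(3) there is $q_{k+1}\leq^*q_k$ with
$(p\cup r^e_k,q_{k+1})\leq(p^e_k,q^e_k)$ for $e=0,1$.
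Let $q_\omega$ be a $\leq^*$-lower bound of the $q_k$.

The domain of $r^e_k$ is contained in $S_{k+1}\setminus S_k$. Since
$\eta_k\notin Y$, we have $r^0_k\rest Y=r^1_k\rest Y$. The sequence
$\Seq{(i_k,r^0_k,r^1_k):k<\omega}$ is in $V[C_\alpha]$ by Lemma
\ref{basic}(1). If $(p,q_\omega)\in H$ and $r^e_k\in C$, then
$(p^e_k,q^e_k)\in H$. So $(p,q_\omega)$ forces that we have built a switch for
$\dot t$.

\smallskip
\emph{Case 2: otherwise.}

Now for any $a<b$, $p\supset\bar p$ and $q\leq^*\bar q$, we can
$\leq^*$-extend $q$ and find a finite set outside which splitting fails.
Do this $\omega$ times, with bookkeeping over the rational pairs and over the
$p$ whose domains lie in the finite sets found so far. By Lemma \ref{tail}(1)
we obtain $q^*\leq^*\bar q$ and a countable $S\supset\dom(\bar p)$ such that
\begin{equation}\label{nosplit}
\text{no $(p,q^*)$ with $\bar p\subset p\in\Cbb_S$ splits outside $S$, for any
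$a<b$.}
\end{equation}
Suppose $(\bar p,q^*)\in H$. We claim that for every $i$, the value $t(i)$ is
the supremum of the rationals $a$ such that
\[
(p,q^*)\Vdash\dot t(i)\geq a\quad\text{for some $p\in C_{Y\cup S}$ with
$p\supset\bar p$.}
\]
Every such $(p,q^*)$ is in $H$, so the supremum is at most $t(i)$.
For the converse let $a<b<t(i)$ be rational. Choose $(p^1,q^1)\in H$ below
$(\bar p,q^*)$ which forces $\dot t(i)>b$. By Lemma \ref{tail}(2) we may take
$q^1\leq^*q^*$. It suffices to show that $(p^1\rest(Y\cup S),q^*)$ forces
$\dot t(i)\geq a$. If it does not, it has an extension $(p^0,q^0)$ with
$q^0\leq^*q^*$ which forces $\dot t(i)<a$. Then
$\tilde p=p^1\cup(p^0\rest(Y\cup S))$ is a function with the same restriction
to $Y\cup S$ as $p^0$. So $(p^0,q^0)$ and $(\tilde p,q^1)$ witness that
$(p^0\rest S,q^*)$ $(a,b)$-splits outside $S$, contrary to (\ref{nosplit}).

The claim shows that $t\in W[C_{Y\cup S}]$. By Lemma \ref{basic}(2) we can
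enlarge $S$ to a countable set in $V$.
\end{proof}

\begin{lem}\label{independence}
Work in $V[G]$ and let $\lambda=\lambda_n$ with $n\geq1$. Let
$\Sigma\subset\lambda$ be a stationary set of cut points of uncountable
cofinality. Suppose that for each $\delta\in\Sigma$:
\begin{itemize}
\item $t_\delta$ is a function into $[0,1]$ whose domain is in $V$ and is a
subset of $V_\delta$,
\item $Y_\delta\subset[\lambda,\Lambda)$ is in $V$ and has size less than
$\lambda$,
\item $t_\delta$ has a $(\delta,Y_\delta)$-switch, with support $T_\delta$,
\item $Y_\gamma\cup(T_\gamma\setminus\lambda)\subset Y_\delta$ for all
$\gamma\in\Sigma\cap\delta$.
\end{itemize}
Then there is $\Gamma\subset\Sigma$ of size $\lambda$ such that
$\Seq{t_\delta:\delta\in\Gamma}$ is independent.
\end{lem}

\begin{proof}
Write the switch for $t_\delta$ as $a_\delta<b_\delta$ and
$\sigma_\delta=\Seq{(i_{\delta,k},r^0_{\delta,k},r^1_{\delta,k}):k<\omega}$.
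Let $\delta\in\Sigma$ be a limit point of $\Sigma$. By the ccc, $\sigma_\delta$
has a $\Cbb_\delta$-name which uses only countably many coordinates. Since
$\delta$ has uncountable cofinality, there is $\gamma\in\Sigma\cap\delta$ such
that $\sigma_\delta\in V[C_\gamma]$, every $i_{\delta,k}$ is in $V_\gamma$, and
\begin{equation}\label{press}
T_\delta\cap\bigcup\{Y_\varepsilon:\varepsilon\in\Sigma\cap\delta\}
\subset Y_\gamma .
\end{equation}
By Fodor's lemma, one $\gamma$ works for stationarily many such $\delta$.
As $\lambda$ is inaccessible in $V[C_\gamma]$, there are fewer than $\lambda$
possibilities for
\[
a_\delta,\quad b_\delta,\quad
\Seq{(i_{\delta,k},r^0_{\delta,k}\rest Y_\gamma):k<\omega}.
\]
So there is an unbounded set $\Gamma$ of such $\delta$ on which these take
constant values $a$, $b$ and $\Seq{(i_k,r_k):k<\omega}$. Thin out $\Gamma$ so
that $T_\delta\cap\lambda\subset\delta'$ whenever $\delta<\delta'$ are in
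$\Gamma$.

For such a pair, $T_{\delta'}$ is disjoint from $\delta'$. Also
$T_\delta\setminus\lambda\subset Y_\varepsilon$ for any $\varepsilon\in\Sigma$
strictly between $\delta$ and $\delta'$. By (\ref{press}) for $\delta'$, we get
$T_\delta\cap T_{\delta'}\subset Y_\gamma$. Moreover, since
$Y_\gamma\subset Y_\delta$, both $r^0_{\delta,k}$ and $r^1_{\delta,k}$ restrict
to $r_k$ on $Y_\gamma$.

Let $F_0,F_1\subset\Gamma$ be finite and disjoint. By the previous paragraph,
\[
s_k=\bigcup_{\delta\in F_0}r^0_{\delta,k}\cup
\bigcup_{\delta\in F_1}r^1_{\delta,k}\qquad(k<\omega)
\]
are conditions in $\Cbb_{[\gamma,\Lambda)}$ with pairwise disjoint domains.
Their sequence is in $V[C_\gamma]$, and $C_{[\gamma,\Lambda)}$ is generic over
$V[C_\gamma]$. Hence $s_k\in C$ for some $k$. Then $t_\delta(i_k)<a$ for
$\delta\in F_0$ and $t_\delta(i_k)>b$ for $\delta\in F_1$.
\end{proof}

\section{From Right Separated to Discrete}

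A right separated sequence becomes discrete if the order of its indices can be
ignored. We show that, in the absence of an independent family, the order can
indeed be ignored on a large set. The definition is modeled on the principles
in \cite{JSS}.

\begin{defn}
Let $\Gamma$ be a set of ordinals. A family $\Seq{t_\xi:\xi\in\Gamma}$ of
functions from one set into $[0,1]$ is \emph{symmetric} if the following holds
for every finite sequence $J_1,\dots,J_m$ of intervals with rational endpoints.
If
\[
t_{\xi_1}^{-1}[J_1]\cap\dots\cap t_{\xi_m}^{-1}[J_m]\neq\emptyset
\]
for all $\xi_1<\dots<\xi_m$ in $\Gamma$, then the same is true for all pairwise
distinct $\xi_1,\dots,\xi_m$ in $\Gamma$.
\end{defn}

\begin{thm}\label{sequence}
In $V[G]$, let $1\leq n<N$ and $\kappa=\aleph_n$. For every family of functions
$t_\xi:\kappa\to[0,1]$, $\xi<\kappa^+$, there is $\Gamma\subset\kappa^+$ of
size $\kappa^+$ such that $\Seq{t_\xi:\xi\in\Gamma}$ is independent or
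symmetric.
\end{thm}

\begin{proof}
Let $\lambda=\kappa^+=\lambda_n$. The cut points below $\lambda$ form a club.
So the set $\Sigma$ of cut points of uncountable cofinality between $\kappa$
and $\lambda$ is stationary. Call $Y$ \emph{small} if $Y\in V$,
$Y\subset[\lambda,\Lambda)$ and $|Y|<\lambda$.

Suppose first that for every $\delta\in\Sigma$ and every small $Y$, all but
boundedly many $t_\xi$ have a $(\delta,Y)$-switch. By recursion on
$\delta\in\Sigma$ choose a small $Y_\delta$, then an ordinal $\xi(\delta)$
above those already chosen, and a $(\delta,Y_\delta)$-switch for
$t_{\xi(\delta)}$ with support $T_\delta$. By Lemma \ref{basic}(2) we can make
$Y_\delta$ contain $Y_\gamma\cup(T_\gamma\setminus\lambda)$ for all
$\gamma\in\Sigma\cap\delta$. Lemma \ref{independence} gives an independent
subfamily of size $\lambda$.

Otherwise there are $\delta\in\Sigma$ and a small $Y$ such that $\lambda$ many
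$t_\xi$ have no $(\delta,Y)$-switch. Passing to a subsequence, we may assume
that none has one. By Lemma \ref{dichotomy} there are countable sets
$S_\xi\subset[\delta,\Lambda)$, each in $V$, with
$t_\xi\in V[G_\delta][C_{Y\cup S_\xi}]$.

Put $X_\xi=\bigcup_{\eta<\xi}S_\eta$. Fodor's lemma, applied on the ordinals of
cofinality $\omega_1$, gives $\gamma<\lambda$ and an unbounded
$\Gamma_0\subset\lambda$ such that $S_\xi\cap X_\xi\subset X_\gamma$ for all
$\xi\in\Gamma_0$. By Lemma \ref{basic}(2) choose $Z\in V$ of size less than
$\lambda$ with $Y\cup X_\gamma\subset Z\subset[\delta,\Lambda)$. Let
\[
W'=V[G_\delta][C_Z],\qquad I_\xi=S_\xi\setminus Z .
\]
The sets $I_\xi$, $\xi\in\Gamma_0$, are pairwise disjoint, and
$t_\xi\in W'[C_{I_\xi}]$. Since $W'$ is an extension of $V$ by a poset of size
less than $\lambda$, it has fewer than $\lambda$ subsets of $\kappa$.

For $e\subset\kappa$ in $W'$ and an interval $J$ with rational endpoints, let
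\[
\Gamma(e,J)=\{\xi\in\Gamma_0:t_\xi^{-1}[J]\subset e\}.
\]
There are fewer than $\lambda$ of these sets. So there is a final segment
$\Gamma$ of $\Gamma_0$, of size $\lambda$, which is disjoint from all the
bounded ones. We show that $\Gamma$ gives a symmetric family.

Suppose $\xi_1,\dots,\xi_m\in\Gamma$ are distinct and the sets
$E_j=t_{\xi_j}^{-1}[J_j]$ have empty intersection. We approximate these sets
from $W'$, as is usual for Cohen forcing (compare \cite{FKS}). Let
$\dot E_j\in W'$ be a $\Cbb_{I_{\xi_j}}$-name for $E_j$. The filters
$C_{I_{\xi_j}}$ are mutually generic over $W'$. So there are
$p_j\in C_{I_{\xi_j}}$ such that $(p_1,\dots,p_m)$ forces, in the product, that
$\bigcap_j\dot E_j=\emptyset$. Define in $W'$
\[
e_j=\{i<\kappa:\text{some extension of $p_j$ in $\Cbb_{I_{\xi_j}}$ forces }
i\in\dot E_j\}.
\]
Then $E_j\subset e_j$. Also $\bigcap_je_j=\emptyset$, since witnesses for a
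common point would form a condition in the product below $(p_1,\dots,p_m)$.
Each $\Gamma(e_j,J_j)$ contains $\xi_j\in\Gamma$, and so is unbounded. Choose
$\xi'_1<\dots<\xi'_m$ in $\Gamma$ with $\xi'_j\in\Gamma(e_j,J_j)$. Then
$\bigcap_jt_{\xi'_j}^{-1}[J_j]\subset\bigcap_je_j=\emptyset$, as required.
\end{proof}

Theorems \ref{main} and \ref{tight} follow by restricting continuous functions
to a dense set. In both proofs we work in $V[G]$, with $1\leq n<N$ and
$\kappa=\aleph_n$. We take $N=\omega$, or $N=k+1$ if only $k$ inaccessible
cardinals are available.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be compact with $\hL(K)>\kappa$. We find a discrete subspace of size
$\kappa^+$. Fix a right separated sequence $\Seq{x_\xi:\xi<\kappa^+}$. We may
assume that $K$ is its closure. If no proper initial segment of the sequence is
dense, then we can recursively choose a left separated subsequence of length
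$\kappa^+$, and this subsequence is discrete. So assume $K$ has a dense set
$\{d_i:i<\kappa\}$.

Choose continuous $u_\xi:K\to[0,1]$ with $u_\xi(x_\xi)=1$ and
$u_\xi(x_\eta)=0$ for $\eta>\xi$. Apply Theorem \ref{sequence} to the functions
$t_\xi(i)=u_\xi(d_i)$ to obtain $\Gamma$. If the family indexed by $\Gamma$ is
independent, Lemma \ref{compact}(1) applies. Suppose it is symmetric.
For $\xi_1<\dots<\xi_m$, the open set
\[
\{u_{\xi_1}<1/3\}\cap\dots\cap\{u_{\xi_{m-1}}<1/3\}\cap\{u_{\xi_m}>2/3\}
\]
contains $x_{\xi_m}$, and hence contains some $d_i$. By symmetry it contains
some $d_i$ for all pairwise distinct $\xi_1,\dots,\xi_m\in\Gamma$. So Lemma
\ref{compact}(1) applies with $a=1/3$ and $b=2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
Let $\{d_i:i<\kappa\}$ be dense in $K$. By Fact \ref{top}(2), fix a free
sequence $\Seq{x_\xi:\xi<\kappa^+}$. Choose continuous $u_\xi:K\to[0,1]$ such
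that $u_\xi(x_\eta)=1$ for $\eta\leq\xi$ and $u_\xi(x_\eta)=0$ for $\eta>\xi$.
Apply Theorem \ref{sequence} to $t_\xi(i)=u_\xi(d_i)$ to obtain $\Gamma$.
For $\xi_1<\dots<\xi_m$ and $0\leq l\leq m$, the open set
\[
\bigcap_{j\leq l}\{u_{\xi_j}<1/3\}\cap\bigcap_{j>l}\{u_{\xi_j}>2/3\}
\]
contains $x_{\xi_l+1}$, or $x_0$ if $l=0$. So it contains some $d_i$. Hence if
the family indexed by $\Gamma$ is symmetric, it is also independent. In either
case Lemma \ref{compact}(2) applies.
\end{proof}

\section{Removing Compact L-Spaces from the Same Model}

For Theorem \ref{both} let $N=2$, and let $\lambda=\lambda_1=\Lambda$ be weakly
compact in $V$. Then $\Mbb$ is $\lambda$-cc, by the proof of Lemma \ref{basic}.
Identifying each $q$ with its restriction to its support, we have
$\Mbb\subset V_\lambda$, and $\Mbb\cap V_\delta=\Mbb_\delta$ for inaccessible
$\delta<\lambda$. We use the Hanf--Scott theorem in the following form
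\cite[\S6]{Kanamori}. A $\Pi^1_1$ sentence which holds in a structure
$(V_\lambda,\in,R)$ holds in $(V_\delta,\in,R\cap V_\delta)$ for stationarily
many inaccessible $\delta<\lambda$.

In $V[G]$, let $K$ be compact with $s(K)\leq\aleph_1$. The previous section
gives $\hL(K)\leq\aleph_1$. Suppose, toward a contradiction, that $K$ has a
left separated sequence $\Seq{x_\xi:\xi<\lambda}$. We may assume that $K$ is
its closure. Choose continuous $u_\xi:K\to[0,1]$ with $u_\xi(x_\xi)=1$ and
$u_\xi(x_\eta)=0$ for $\eta<\xi$. For finite $s\subset\lambda$ let
\[
O_s=\bigcup_{\eta\in s}\{u_\eta>1/2\}.
\]
Let $\Fcal$ be the set of all finite $\Scal\subset[\lambda]^{<\omega}$ with
$\bigcap_{s\in\Scal}O_s\neq\emptyset$. For $\delta\leq\lambda$, call
$\Scal\subset[\delta]^{<\omega}$ \emph{long in $\delta$} if for each
$\gamma<\delta$ it has a member contained in $[\gamma,\delta)$. Call it
\emph{centered} if all its finite subsets are in $\Fcal$.

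\begin{claim}\label{nolong}
There is a stationary set of $\delta<\lambda$, each inaccessible in $V$, such
that $V[G_\delta]$ contains no centered family which is long in $\delta$.
\end{claim}

\begin{proof}
First suppose $\Scal\in V[G]$ is centered and long in $\lambda$. By compactness
there is $z\in\bigcap_{s\in\Scal}\overline{O_s}$. Then $u_\eta(z)\geq1/2$ for
unboundedly many $\eta$. So $z$ is not in the closure of any proper initial
segment of $\Seq{x_\xi:\xi<\lambda}$. Thus $K$ has tightness greater than
$\aleph_1$, contrary to Fact \ref{top}(2).

A subset of $V_\lambda$ in $V[G]$ has a name which is a set of pairs
$(x,m)\in V_\lambda\times\Mbb$, with an antichain of conditions $m$ for each
$x$. Fix such a name $\dot\Fcal$ for $\Fcal$. Choose $m_0\in G$ which forces
that no family which is long in $\lambda$ has all its finite subsets in
$\dot\Fcal$. For each name for a family, this forcing statement is first order
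in that name over $(V_\lambda,\in,\Mbb,\leq,\dot\Fcal,m_0)$. So the whole
statement is $\Pi^1_1$, and it reflects to stationarily many inaccessible
$\delta$.

By the $\lambda$-cc, for club many $\delta$ the antichains attached to elements
of $V_\delta$ are contained in $V_\delta$. For inaccessible $\delta$ in this
club, $G_\delta$ interprets $\dot\Fcal\cap V_\delta$ as $\Fcal\cap V_\delta$.
Finally, the $\lambda$-cc preserves stationary subsets of $\lambda$.
\end{proof}

For $\delta<\lambda$ define $t_\delta:[\delta]^{<\omega}\to[0,1]$ by
\[
t_\delta(s)=\max\{u_\delta(z):z\in K\setminus O_s\},
\]
with $\max\emptyset=0$. Let $\Scal_\delta=\{s:t_\delta(s)<1\}$. Thus
$s\in\Scal_\delta$ iff $\{u_\delta=1\}\subset O_s$. The point $x_\delta$
witnesses that $\Scal_\delta$ is centered.

\begin{claim}\label{islong}
$\Scal_\delta$ is long in $\delta$ for club many $\delta<\lambda$.
\end{claim}

\begin{proof}
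Fix $\gamma<\lambda$. Let $B_\gamma$ be the set of $\delta>\gamma$ such that
$\Scal_\delta$ has no member contained in $[\gamma,\delta)$. For
$\delta\in B_\gamma$, compactness gives $z_\delta$ with $u_\delta(z_\delta)=1$
and $u_\eta(z_\delta)\leq1/2$ for all $\eta\in[\gamma,\delta)$. The sequence
$\Seq{z_\delta:\delta\in B_\gamma}$ is right separated. Since
$\hL(K)\leq\aleph_1$, the set $B_\gamma$ is bounded in $\lambda$. Every
$\delta$ which is closed under $\gamma\mapsto\sup B_\gamma$ is as required.
\end{proof}

Let $\Sigma$ be a stationary set of $\delta$ as in both claims. Its members are
cut points, and they have uncountable cofinality in $V[G]$ by Lemma
\ref{basic}(2).

Let $\delta\in\Sigma$, and suppose $t_\delta\in V[G_\delta][C_S]$ for a
countable $S\subset[\delta,\lambda)$ in $V$. Since $\Cbb_S$ is countable,
$\Scal_\delta$ is the union of countably many sets from $V[G_\delta]$. Indeed,
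fix a name for $\Scal_\delta$ and take, for each $p\in C_S$, the set of $s$
which $p$ forces into it. As $\delta$ has uncountable cofinality, one of these
sets is long in $\delta$. It is also centered, contrary to Claim \ref{nolong}.
By Lemma \ref{dichotomy}, $t_\delta$ therefore has a
$(\delta,\emptyset)$-switch.

Since $\Lambda=\lambda$, Lemma \ref{independence} applies with every $Y_\delta$
empty. Let $\Gamma$ of size $\lambda$ and $a<b$ witness its conclusion. Note
that $a>0$, because the functions take values below $a$. Given
$\delta\in\Gamma$ and a finite $F\subset\Gamma\setminus\{\delta\}$, there is
$s$ with $t_\delta(s)>b$ and $t_\eta(s)<a$ for $\eta\in F$. Choose
$z\in K\setminus O_s$ with $u_\delta(z)>b$. Then $u_\eta(z)\leq t_\eta(s)<a$
for $\eta\in F$. By Lemma \ref{compact}(1), $K$ has a discrete subspace of size
$\lambda=\aleph_2$. This contradiction shows that $\hd(K)\leq\aleph_1$, and
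proves Theorem \ref{both}. \qed

\begin{thebibliography}{99}

\bibitem{Abraham}
U.~Abraham.
\newblock Aronszajn trees on $\aleph_2$ and $\aleph_3$.
\newblock {\em Ann. Pure Appl. Logic}, 24:213--230, 1983.

\bibitem{BS}
J.~E. Baumgartner and S.~Shelah.
\newblock Remarks on superatomic {B}oolean algebras.
\newblock {\em Ann. Pure Appl. Logic}, 33:109--129, 1987.

\bibitem{BK}
C.~Brech and P.~Koszmider.
\newblock Thin-very tall compact scattered spaces which are hereditarily
separable.
\newblock {\em Trans. Amer. Math. Soc.}, 363:501--519, 2011.

\bibitem{FKS}
S.~Fuchino, S.~Koppelberg, and S.~Shelah.
\newblock Partial orderings with the weak {F}reese--{N}ation property.
\newblock {\em Ann. Pure Appl. Logic}, 80:35--54, 1996.

\bibitem{Jech}
T.~Jech.
\newblock {\em Set Theory}, third edition.
\newblock Springer, 2003.

\bibitem{Juhasz70}
I.~Juh\'asz.
\newblock Martin's axiom solves {P}onomarev's problem.
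\newblock {\em Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.},
18:71--74, 1970.

\bibitem{Juhasz80}
I.~Juh\'asz.
\newblock {\em Cardinal Functions in Topology---Ten Years Later}, volume 123 of
{\em Mathematical Centre Tracts}.
\newblock Mathematisch Centrum, Amsterdam, 1980.

\bibitem{JSS}
I.~Juh\'asz, L.~Soukup, and Z.~Szentmikl\'ossy.
\newblock Combinatorial principles from adding {C}ohen reals.
\newblock In {\em Logic Colloquium '95}, volume 11 of {\em Lecture Notes in
Logic}, pages 79--103. Springer, 1998.

\bibitem{Kanamori}
A.~Kanamori.
\newblock {\em The Higher Infinite}, second edition.
\newblock Springer, 2003.

\bibitem{Mitchell}
W.~Mitchell.
\newblock Aronszajn trees and the independence of the transfer property.
\newblock {\em Ann. Math. Logic}, 5:21--46, 1972.

\bibitem{Monk}
J.~D. Monk.
\newblock {\em Cardinal Invariants on Boolean Algebras}, second revised
edition, volume 142 of {\em Progress in Mathematics}.
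\newblock Birkh\"auser, 2014.

\bibitem{Rosenthal}
H.~P. Rosenthal.
\newblock A characterization of {B}anach spaces containing $\ell^1$.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 71:2411--2413, 1974.

\bibitem{Shelah}
S.~Shelah.
\newblock Colouring and non-productivity of $\aleph_2$-c.c.
\newblock {\em Ann. Pure Appl. Logic}, 84:153--174, 1997.

\bibitem{Szentmiklossy}
Z.~Szentmikl\'ossy.
\newblock S-spaces and {L}-spaces under {M}artin's axiom.
\newblock In {\em Topology, Vol. II (Budapest, 1978)}, volume 23 of
{\em Colloq. Math. Soc. J\'anos Bolyai}, pages 1139--1145. North-Holland, 1980.

\bibitem{PPT}
S.~Todorcevic.
\newblock {\em Partition Problems in Topology}, volume 84 of {\em Contemporary
Mathematics}.
\newblock American Mathematical Society, 1989.

\end{thebibliography}
\end{document}
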